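\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}

\title{Optimal Prophet Inequalities for\\ Subadditive Multi-Unit Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prophet inequalities for combinatorial auctions with $n$ subadditive buyers and $m$ items, each available in $B$ copies. We give a $2$-competitive online algorithm whenever $B\ge 8\log\log n+256$. The guarantee holds for any number of items and any arrival order. The factor $2$ is asymptotically optimal as long as $B=o(\min\{n,\log m\})$. For $B=o(\log m)$, the best ratio previously known was $4$.

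The algorithm compares the real market with a recursively simulated one, and the two markets are shown to cover each buyer's request between them. A two-choice argument bounds the supply this needs by $O(\log\log m)$. Reserving two copies of each item in advance then removes the dependence on $m$. With demand oracles, a ratio of $2+\varepsilon$ is achieved in expected polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A prophet inequality compares an online allocation rule, which knows only the distributions of future buyers, with the best allocation in hindsight. For one item the optimal competitive ratio is $2$ \citep{KS77,SC84}. The same ratio holds for combinatorial auctions with XOS buyers \citep{FGL15,DFKL17}. \citet{BK22} isolate the reason: for an XOS function it suffices that each item, taken by itself, is still present with probability $\frac12$.

Subadditive valuations do not permit this item-by-item reasoning, because losing a single item can halve the value of a bundle. Progress has therefore been slower. \citet{DKL20} obtained a ratio of $O(\log\log m)$, and \citet{CC23} obtained the first constant, $6$. \citet{MNPSSS26} made this result efficient, and \citet{KMRS26} recently improved it to $4$ for a known arrival order. On the negative side, \citet{CZ26} showed that $2$ cannot be achieved with one copy per item. The lower bound was raised to about $2.17$ by \citet{KMRS26}, and \citet{CZ26} announce one slightly above $9/4$.

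Now suppose that every item comes in $B$ copies. For XOS buyers, applying the scheme of \citet{Alaei14} to each item gives a ratio of $1+O(1/\sqrt B)$, whatever the number of items; see \citet{CDHW25} and \citet{Huang26} for the power of prices in this setting. For subadditive buyers, the ratio tends to $1$ once $B/\log m\to\infty$, since a union bound then shows that no item sells out. With less supply some items will sell out, and they may carry much of a buyer's value. To our knowledge, the best approach in this range has been to send each buyer to one of $B$ single-copy markets at random. This gives the ratio $4$ of \citet{KMRS26}. We ask:

\begin{center}
\emph{What is the optimal ratio for subadditive buyers when some items must sell out?}
\end{center}

We show that the answer is $2$, already at doubly logarithmic supply. Logarithms are to base $2$, and $\LP$ denotes the value of the ex-ante configuration LP, which is at least the expected offline optimum.

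\begin{theorem}\label{thm:main}
Let $B\ge 8\log\log n+256$. For subadditive buyers and any number of items, there is an online algorithm with expected welfare at least $\frac12\LP$. This holds even if the arrival order is chosen by an adversary who knows all valuations and all random choices of the algorithm.
\end{theorem}

\begin{theorem}\label{thm:efficient}
Let $0<\varepsilon\le\frac12$ and $B\ge 16\log\log\min\{n,m/\varepsilon\}+256$. Against the same adversary, expected welfare $\frac{1-\varepsilon}{2}\LP$ can be achieved with demand oracles in expected time polynomial in $1/\varepsilon$ and the input size.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all integers $B\ge1$ and $k\ge2$, there is a subadditive instance with $n=kB$ buyers, $m=k^{O(B)}$ items and a known arrival order on which no online algorithm obtains more than a $(\frac12+\frac2k)$-fraction of the expected offline optimum.
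\end{theorem}

The instance of Theorem~\ref{thm:lower} can be padded with buyers of value zero and with worthless items. Together with Theorem~\ref{thm:efficient} for $\varepsilon=1/m$, this shows that the optimal competitive ratio is $2\pm o(1)$ throughout the range
\[
16\log\log\min\{n,m\}+272\;\le\; B\;=\;o\bigl(\min\{n,\log m\}\bigr)\enspace.
\]
In this range, neither knowledge of the order nor unlimited computation improves the ratio. Some assumption on the supply is necessary in Theorem~\ref{thm:main}, as the statement fails for $B=1$ by \citet{CZ26}. We do not determine the optimal ratio for $B=1$ or any other constant supply.

Like the proofs of \citet{BK22}, ours only track which items are present. In place of a bound for each single item, we show that the set of items available to a buyer and an identically distributed set cover \emph{all} items (Section~\ref{sec:framework}). For every buyer, the algorithm simulates a comparison market, which has comparison markets of its own. Each item receives a level in each market that measures how close it is to selling out. An item is safe in whichever of the two markets has the lower level. With two copies set aside per level, the probability of reaching the next level is roughly squared at every step. This alone would need $\log\log m$ levels. However, once a level is rare enough that it seldom occurs in any of the $n$ comparison markets, the algorithm can tell in advance which buyers might need a copy. All higher levels can then share the same two copies (Section~\ref{sec:ratios}).

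Several ingredients come from earlier work. Covering a bundle by two identically distributed sets is the idea behind the offline $2$-approximation of \citet{Feige09}. Comparing scores with those of a simulated market is due to \citet{CC23}, and generating the scores recursively is due to \citet{MNPSSS26}. These online algorithms, and that of \citet{KMRS26}, need covers by six or four sets. The repeated squaring is the layered induction from the power of two choices \citep{ABKU99,Mitz01}. Our contribution is an online scheme that needs only Feige's two sets, together with the reservation rule that makes its supply independent of $m$. The lower bound adapts known constructions to $B$ copies: the $\{1,2\}$-valued functions of \citet{DNS10} and a hidden common partition as in \citet{KW12}, \citet{EH26} and \citet[Theorem~1.4]{KMRS26}.

\section{Notation and Preliminaries}
\label{sec:prelim}

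There are $n\ge2$ buyers and a set $M$ of $m$ items with $B$ copies each. Buyer $i$ has a valuation $v_i\colon 2^M\to\mathbb R_{\ge0}$, drawn independently from a known distribution $\mathcal D_i$ with finite support. In particular, she wants at most one copy of each item. An \emph{allocation} is a vector $\mathbf X=(X_i)_{i\in[n]}$ of subsets of $M$ in which every item occurs at most $B$ times. Its welfare is $\mathbf v(\mathbf X)=\sum_i v_i(X_i)$, and $\OPT$ is the largest welfare of any allocation.

Buyers arrive one at a time. The algorithm learns the identity and valuation of the arriving buyer and fixes her bundle irrevocably. It is \emph{$\alpha$-competitive} if $\Ex{\mathbf v(\mathbf X)}\ge\frac1\alpha\Ex{\OPT}$. The input size comprises $n$, $m$, the total support size of the distributions and the encoding length of the numbers involved.

\paragraph{Valuation Functions.}
All valuations are monotone, satisfy $v(\emptyset)=0$, and are \emph{subadditive}, meaning that $v(S\cup T)\le v(S)+v(T)$ for all $S,T\subseteq M$. A \emph{demand oracle} takes item prices $(p_j)_{j\in M}$ and returns a set $S$ maximizing $v(S)-\sum_{j\in S}p_j$, together with its value.

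\paragraph{Requests.}
The ex-ante configuration LP has a variable $x_{i,v,S}\ge0$ for each buyer $i$, each $v$ in the support of $\mathcal D_i$ and each $S\subseteq M$:
\begin{align*}
\max\quad & \sum_{i,v,S} x_{i,v,S}\,v(S)\\
\text{s.t.}\quad & \sum_S x_{i,v,S}=\Pr{v_i=v} && \text{for all $i$ and $v$,}\\
& \sum_{i,v}\sum_{S\ni j} x_{i,v,S}\le B && \text{for all $j\in M$.}
\end{align*}
Let $x_{i,v,S}$ be the probability that $v_i=v$ and that the offline optimum gives $S$ to buyer $i$. This solution is feasible, so $\LP\ge\Ex{\OPT}$. Separating the dual constraints is a demand query. Hence the ellipsoid method finds an optimal solution of polynomial support in polynomial time, exactly as for $B=1$ (see, e.g., \citealp{DFKL17}).

Fix an optimal solution. If $v_i=v$, we draw a \emph{request} $U_i$ that equals $S$ with probability $x_{i,v,S}/\Pr{v_i=v}$. The random bits for this draw belong to buyer $i$ and do not depend on the arrival order. Let $\nu_i$ be the unconditional distribution of $U_i$. The pairs $(v_i,U_i)$ are independent, and
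\begin{equation}\label{eq:load}
\sum_{i=1}^n\Ex{v_i(U_i)}=\LP,\qquad\qquad \sum_{i=1}^n\Pr{j\in U_i}\le B\quad\text{for all $j\in M$.}
\end{equation}

\section{General Framework}
\label{sec:framework}

We begin with a condition that guarantees half of the LP value. It is the only place where subadditivity enters.

\begin{lemma}\label{lem:cover}
Consider an algorithm with output $\mathbf X$, and let $\varepsilon\in[0,1]$. Suppose that for every buyer $i$ there are random sets $A_i,A_i'\subseteq M$, possibly depending on additional randomness, such that
\begin{enumerate}
\item[(i)] the pair $(A_i,A_i')$ is independent of $(v_i,U_i)$, and $A_i$ and $A_i'$ have the same distribution;
\item[(ii)] $X_i\supseteq U_i\cap A_i$ for every arrival order;
\item[(iii)] $\Pr{A_i\cup A_i'=M}\ge1-\varepsilon$.
\end{enumerate}
Then $\Ex{\mathbf v(\mathbf X)}\ge\frac{1-\varepsilon}{2}\LP$.
\end{lemma}

This is the symmetric covering argument of \citet{Feige09}, and its short proof is in Appendix~\ref{app:cover}. Note that (iii) concerns all items simultaneously. A small failure probability for each single item is of no use when $m$ is large.

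\subsection{Simulated Markets and the Algorithm}

The algorithm has two parameters: an integer $L\ge0$ and a depth $D\in\{L+1,L+2,\dots\}\cup\{\infty\}$. From now on we assume that
\begin{equation}\label{eq:supply}
B\ge\max\{256,\;8L+16\}\enspace,
\end{equation}
and we set $B_0=B-2L-4$. By \eqref{eq:supply}, we have $B_0\ge\frac34B$.

\begin{definition}[Market]
A \emph{market} is a random object $W=\bigl((U_i,\xi_i,W_i)\bigr)_{i\in[n]}$. Here $U_i\sim\nu_i$ is a request, $\xi_i\in\{0,1\}$ is a fair coin, and $W_i$ is again a market, called the \emph{comparison market} of buyer $i$. All of these are independent. Formally, $W$ is the infinite $n$-ary tree in which every node carries $n$ independent requests and $n$ independent coins, and $W_i$ is the subtree of the $i$-th child of the root.
\end{definition}

For a market $W$, we define the following sets of items:
\begin{align*}
P(W)&=\bigl\{j:\ \text{at least $B_0$ buyers $i$ have $j\in U_i$ and $\xi_i=1$}\bigr\},\\
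Q(W)&=\bigl\{j:\ \text{at least two buyers $i$ have $j\in U_i\cap P(W_i)$}\bigr\},\\
Z_1(W)&=P(W)\cup Q(W),\\
Z_{\ell+1}(W)&=\bigl\{j\in Z_\ell(W):\ \text{at least two buyers $i$ have $j\in U_i\cap Z_\ell(W_i)$}\bigr\} &&\text{for $1\le\ell\le L$,}\\
Z_{\ell+1}(W)&=\bigl\{j\in Z_\ell(W):\ \text{at least two buyers $i$ have $j\in Z_\ell(W_i)$}\bigr\} &&\text{for $\ell>L$.}
\end{align*}
The last line counts all buyers, whether or not they request $j$. The set $Z_\ell(W)$ is determined by the nodes of depth at most $\ell$, and $Z_1(W)\supseteq Z_2(W)\supseteq\cdots$. The \emph{level} $h_j(W)$ of item $j$ is the number of indices $\ell\le D$ with $j\in Z_\ell(W)$. For $1\le \ell\le D$, we therefore have $h_j(W)\ge\ell$ if and only if $j\in Z_\ell(W)$.

\paragraph{The Algorithm.}
Before anyone arrives, draw a coin $\xi_i$ and a comparison market $W_i$ for each buyer $i$. Only the set $P(W_i)$ and the levels $h_j(W_i)$ will be used. Divide the $B$ copies of each item $j$ into the following pools.
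\begin{center}
\begin{tabular}{lcl}
\toprule
Pool & Copies & Buyer $i$ is eligible if\\
\midrule
main pool & $B_0$ & $\xi_i=1$\\
overflow pool & $2$ & $j\in P(W_i)$\\
pool $\ell$, for $\ell=1,\dots,L$ & $2$ each & $h_j(W_i)\ge\ell$\\
reserved pool & $2$ & $i$ is one of the two buyers with the largest $h_j(W_i)$\\
\bottomrule
\end{tabular}
\end{center}
For the reserved pool, the two buyers are chosen among all $n$ at the start, with ties broken by index. When buyer $i$ arrives, draw her request $U_i$. For every $j\in U_i$, give her one copy from the first non-empty pool for which she is eligible, if there is one.

The pools contain $B_0+2+2L+2=B$ copies in total, so the allocation is feasible. The true requests, together with the coins and comparison markets drawn by the algorithm, form a market. We call it the \emph{real market}.

\subsection{Understanding Which Items Are Safe}

For two markets $W,W'$ and a bit $\xi$, let $A(W,W',\xi)$ be the set of items $j$ that satisfy at least one of the following conditions:
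\begin{enumerate}
\item[(a)] $\xi=1$ and $j\notin P(W)$;
\item[(b)] $j\in P(W')$ and $j\notin Q(W)$;
\item[(c)] $1\le h_j(W)\le h_j(W')$ and $h_j(W)<D$.
\end{enumerate}
For a buyer $i$, let $W^{(i)}$ be the real market with its $i$-th triple $(U_i,\xi_i,W_i)$ replaced by an independent copy. This market is used only in the analysis. Our first observation is that the items in $A(W^{(i)},W_i,\xi_i)$ cannot be taken away from buyer $i$.

\begin{claim}\label{claim:safe}
For every arrival order, buyer $i$ receives all items in $U_i\cap A(W^{(i)},W_i,\xi_i)$.
\end{claim}

\begin{proof}
Let $j$ be such an item. Every buyer $k\ne i$ has the same triple in $W^{(i)}$ as in the real market. She takes at most one copy of $j$, only if $j\in U_k$, and only from a pool for which she is eligible.

In case (a), buyer $i$ is eligible for the main pool. As $j\notin P(W^{(i)})$, fewer than $B_0$ other buyers request $j$ and are eligible for this pool. So it is not empty when $i$ arrives.

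In case (b), buyer $i$ is eligible for the overflow pool. As $j\notin Q(W^{(i)})$, at most one other buyer can take one of its two copies.

In case (c), put $\ell=h_j(W^{(i)})$. Since $1\le\ell<D$, we have $j\in Z_\ell(W^{(i)})\setminus Z_{\ell+1}(W^{(i)})$. Moreover, $h_j(W_i)\ge\ell$. If $\ell\le L$, then buyer $i$ is eligible for pool $\ell$. By the definition of $Z_{\ell+1}$, at most one other buyer requests $j$ and is eligible for this pool, so a copy is left. If $\ell>L$, the definition of $Z_{\ell+1}$ shows that at most one buyer $k\neq i$ has $h_j(W_k)\ge\ell$. Hence $i$ is one of the two buyers eligible for the reserved pool, however ties are broken, and again a copy is left.
\end{proof}

Our second observation is that an item which is not safe becomes safe when the two markets exchange roles and the coin is flipped.

\begin{claim}\label{claim:swap}
Let $W,W'$ be markets and $\xi\in\{0,1\}$. Every item $j$ with $\min\{h_j(W),h_j(W')\}<D$ lies in $A(W,W',\xi)\cup A(W',W,1-\xi)$.
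\end{claim}

\begin{proof}
The statement is unchanged if we exchange $W$ with $W'$ and $\xi$ with $1-\xi$, so assume $\xi=1$. If $j\notin P(W)$, then $j\in A(W,W',1)$ by (a). If $j\in P(W)$ and $j\notin Q(W')$, then $j\in A(W',W,0)$ by (b). Otherwise $j\in P(W)\subseteq Z_1(W)$ and $j\in Q(W')\subseteq Z_1(W')$, so both levels are at least $1$. Condition (c) then holds when a market with the smaller level is taken as the first argument.
\end{proof}

The two claims reduce the welfare analysis to a tail bound on levels.

\begin{lemma}\label{lem:reduction}
Let $\varepsilon$ be the probability that some item has level $D$ in a random market. Then the algorithm has expected welfare at least $\frac{1-\varepsilon}{2}\LP$, even if the order depends on all valuations and all random choices.
\end{lemma}

\begin{proof}
Set $A_i=A(W^{(i)},W_i,\xi_i)$ and $A_i'=A(W_i,W^{(i)},1-\xi_i)$. The four objects $W^{(i)}$, $W_i$, $\xi_i$ and $(v_i,U_i)$ are mutually independent. The first two have the same distribution, and $\xi_i$ is a fair coin. This gives condition (i) of Lemma~\ref{lem:cover}. Condition (ii) is Claim~\ref{claim:safe}. By Claim~\ref{claim:swap}, we have $A_i\cup A_i'=M$ whenever no item has level $D$ in $W_i$, which gives (iii).
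\end{proof}

\section{Deriving the Competitive Ratios}
\label{sec:ratios}

It remains to show that high levels are unlikely. Fix an item $j$ and write $\delta_\ell=\Pr{j\in Z_\ell(W)}$ for a random market $W$. We state the three bounds that we need, all under assumption \eqref{eq:supply}, and prove them in the following subsections.

\begin{lemma}\label{lem:first}
We have $\delta_1\le 2e^{-B/20}\le\frac{1}{2B^2}$.
\end{lemma}

\begin{lemma}\label{lem:low}
We have $\delta_{L+1}\le 2^{-2^L}/B^2$.
\end{lemma}

\begin{lemma}\label{lem:high}
If $2^L\ge2\log n$, then $\delta_{L+1+r}\le2^{-2^r}$ for every $r\ge0$.
\end{lemma}

Each proof uses the following consequence of the union bound over pairs. If independent events have probabilities summing to at most $s$, then
\begin{equation}\label{eq:pairs}
\Pr{\text{at least two of them occur}}\le s^2/2\enspace.
\end{equation}

\subsection{Warm-Up: Supply Depending on the Number of Items}

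\begin{proof}[Proof of Lemma~\ref{lem:first}]
The number $Y$ of buyers with $j\in U_i$ and $\xi_i=1$ is a sum of independent indicators. By \eqref{eq:load}, its mean is at most $\mu=B/2$. The Chernoff bound $\Pr{Y\ge(1+\gamma)\mu}\le\exp(-\gamma^2\mu/(2+\gamma))$ with $\gamma=\frac12$, together with $B_0\ge\frac34B$, gives
\[
p:=\Pr{j\in P(W)}\le e^{-B/20}\enspace.
\]
The function $4B^2e^{-B/20}$ is decreasing for $B\ge40$ and is less than $1$ at $B=256$. Therefore $e^{-B/20}\le1/(4B^2)$.

The events $j\in U_i\cap P(W_i)$ are independent for different $i$. As $U_i$ is independent of $W_i$, their probabilities sum to at most $Bp$. By \eqref{eq:pairs}, we get $\Pr{j\in Q(W)}\le(Bp)^2/2\le p$. Thus $\delta_1\le2p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Let $1\le\ell\le L$. The events $j\in U_i\cap Z_\ell(W_i)$ are independent for different $i$, and their probabilities sum to at most $B\delta_\ell$. By \eqref{eq:pairs}, we have $\delta_{\ell+1}\le(B\delta_\ell)^2$, that is,
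\[
B^2\delta_{\ell+1}\le\bigl(B^2\delta_\ell\bigr)^2\enspace.
\]
Lemma~\ref{lem:first} gives $B^2\delta_1\le\frac12$. Squaring $L$ times yields $B^2\delta_{L+1}\le2^{-2^L}$.
\end{proof}

Take $L=\lceil\log\log(m/\varepsilon)\rceil$ and $D=L+1$. Then each item has level $D$ with probability at most $\varepsilon/m$. By a union bound and Lemma~\ref{lem:reduction}, a supply of $O(\log\log(m/\varepsilon))$ already gives welfare $\frac{1-\varepsilon}2\LP$. The reserved pool has played no part so far.

\subsection{Arbitrarily Many Items}

A level above $L$ has no pool of its own. The price is that its recursion counts all $n$ buyers rather than the roughly $B$ who request the item. This does no harm once the probabilities are below $1/n^2$.

\begin{proof}[Proof of Lemma~\ref{lem:high}]
Let $\ell>L$. The $n$ events $j\in Z_\ell(W_i)$ are independent and each has probability $\delta_\ell$. By \eqref{eq:pairs}, we have $\delta_{\ell+1}\le(n\delta_\ell)^2$, that is,
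\[
n^2\delta_{\ell+1}\le\bigl(n^2\delta_\ell\bigr)^2\enspace.
\]
The assumption on $L$ says that $2^{-2^L}\le n^{-2}$. Hence $n^2\delta_{L+1}\le B^{-2}\le\frac12$ by Lemma~\ref{lem:low}. Squaring $r$ times yields $n^2\delta_{L+1+r}\le2^{-2^r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=\lceil\log\log n\rceil+1$ and $D=\infty$. Then $2^L\ge2\log n$ and $8L+16\le8\log\log n+32$, so \eqref{eq:supply} holds. By Lemma~\ref{lem:high}, the level of each item is finite with probability $1$. As $M$ is finite, the same is true for all items at once. Lemma~\ref{lem:reduction} applies with $\varepsilon=0$.
\end{proof}

For a known order, the guarantee can also be obtained by posted prices, following \citet[Section~7]{CC23}. Number the buyers in order of arrival. Let $\Phi_i(\mathbf s)$ be the optimal expected online welfare from buyers $i,\dots,n$ when the remaining supply is $\mathbf s$. Offer buyer $i$ every available bundle $S$ at price $\Phi_{i+1}(\mathbf s)-\Phi_{i+1}(\mathbf s-\mathbf 1_S)$. Her utility-maximizing choice maximizes $v_i(S)+\Phi_{i+1}(\mathbf s-\mathbf 1_S)$, so the mechanism carries out an optimal online policy. Under the assumption of Theorem~\ref{thm:main}, these dynamic, personalized bundle prices are therefore truthful and $2$-competitive. We do not claim that they can be computed efficiently.

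\subsection{Polynomial Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
If $B\ge n$, we give $M$ to every buyer, so assume $B<n$. Put $K=m/\varepsilon\ge2$. We choose $L$ and a finite $D$ such that \eqref{eq:supply} holds and $\delta_D\le1/K$ for every item. A union bound and Lemma~\ref{lem:reduction} then give the welfare guarantee.

The algorithm needs to know, for all $i$ and $j$, whether $j$ lies in $P(W_i),Z_1(W_i),\dots,Z_D(W_i)$. We sample the requests and coins of a node when it is first visited and store them. Thus all $nm$ evaluations refer to the same markets. A visit takes polynomial time, so it suffices to bound the expected number of visits in one evaluation.

Suppose first that $D=L+1$. To decide whether $j$ lies in $P,Z_1,\dots,Z_\ell$ at a node, where $1\le\ell\le D$, we decide whether it lies in $P,Z_1,\dots,Z_{\ell-1}$ at those children $i$ with $j\in U_i$. There are at most $B$ such children in expectation, and their subtrees are independent of the requests at the node. The expected number $N_\ell$ of visits therefore satisfies $N_0=1$ and $N_\ell\le1+BN_{\ell-1}$. It follows that $N_D\le(B+1)^D$. For general $D$, we can visit all nodes of depth at most $D$, of which there are at most $(n+1)^D$. We distinguish three cases.

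\emph{Case 1: $B\ge20\ln(2K)$.} Take $L=0$ and $D=1$. Lemma~\ref{lem:first} gives $\delta_1\le1/K$, and $N_1\le B+1\le n$.

\emph{Case 2: $B<20\ln(2K)$ and $\log K\le(\log n)^2$.} Take $L=\lceil\log\log K\rceil$ and $D=L+1$. We have $L\le2\log\log\min\{n,K\}+1$, so \eqref{eq:supply} holds. Lemma~\ref{lem:low} gives $\delta_D\le1/K$. The expected number of visits is at most $(20\ln(2K)+1)^{\log\log K+2}=O(K)$.

\emph{Case 3: $B<20\ln(2K)$ and $\log K>(\log n)^2$.} Here $\min\{n,K\}=n$. Take $L=\lceil\log\log n\rceil+1$ and $D=L+1+\lceil\log\log K\rceil$. Then \eqref{eq:supply} holds, and Lemma~\ref{lem:high} gives $\delta_D\le1/K$. Since $D\le2\log\log K+4$ and $\log n<\sqrt{\log K}$, the number of visits is at most
\[
(n+1)^D\le2^{(\sqrt{\log K}+1)(2\log\log K+4)}=O(K)\enspace.\qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}

In our instance, the prophet can satisfy all buyers by using one partition of the items that suits everybody. An online algorithm cannot foresee which partition this will be, and bundles from different partitions overlap too much.

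\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=kB$ and $C=k\,n^{2n}$. Divide the buyers into $k$ teams of size $B$, and let $t(i)\in[k]$ be the team of buyer $i$.

\emph{Items.} Each item $j$ has a labelling $f_j\colon[C]\to[k]$. We require the following property:
\begin{equation}\label{eq:array}
\begin{gathered}
\text{for all distinct $c_0,\dots,c_B\in[C]$ and all $t_0,\dots,t_B\in[k]$,}\\
\text{some item $j$ has $f_j(c_r)=t_r$ for $r=0,\dots,B$.}
\end{gathered}
\end{equation}
Draw $m=\lceil k^{B+1}((B+1)\ln(kC)+1)\rceil$ labellings independently and uniformly. There are at most $(kC)^{B+1}$ patterns in \eqref{eq:array}, and each is missed with probability at most $\exp(-m/k^{B+1})$. So \eqref{eq:array} fails with probability at most $1/e$, and we can fix labellings for which it holds. As $\ln(kC)$ is bounded by a polynomial in $k$ and $B$, we have $m=k^{O(B)}$. For $c\in[C]$ and $t\in[k]$, let $S_{t,c}=\{j:f_j(c)=t\}$. For each $c$, the sets $S_{1,c},\dots,S_{k,c}$ partition $M$, and they are non-empty by \eqref{eq:array}.

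\emph{Valuations.} Every buyer \emph{likes} every $c\in[C]$ independently with probability $1/n^2$. Let $v_i(\emptyset)=0$. Let $v_i(S)=2$ if $S\supseteq S_{t(i),c}$ for some $c$ that buyer $i$ likes, and let $v_i(S)=1$ for all other non-empty $S$. This function is monotone. It is subadditive because non-empty sets have value at least $1$ and no set has value above $2$.

\emph{The prophet.} With probability at least $1-(1-n^{-2n})^C\ge1-e^{-k}$, some $c$ is liked by all buyers. In that case, give $S_{t(i),c}$ to every buyer $i$. Each item goes to exactly one team and is therefore used $B$ times. Hence $\Ex{\OPT}\ge2n(1-e^{-k})$.

\emph{An online algorithm.} Let the buyers arrive in the order $1,\dots,n$. If buyer $i$ obtains value $2$, call the smallest liked $c$ with $S_{t(i),c}\subseteq X_i$ her \emph{witness}. The witnesses of earlier buyers are independent of what buyer $i$ likes. So she likes one of them with probability at most $n/n^2$. In expectation, at most one buyer in total repeats an earlier witness. The other buyers of value $2$ have distinct witnesses. If there were $B+1$ of them, then by \eqref{eq:array} their bundles would have an item in common, which exceeds the supply. The expected welfare is thus at most $n+B+1\le n(1+2/k)$.

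Finally, $(k+4)e^{-k}\le2$ for $k\ge2$, and this inequality rearranges to
\[
\frac{1+2/k}{2(1-e^{-k})}\le\frac12+\frac2k\enspace.\qedhere
\]
\end{proof}

\section{Future Research}
\label{sec:future}

The case of constant supply is still open. For $B=1$, the ratio $2$ is impossible and the ratio $4$ is achievable, while our results give exactly $2$ from $B=\Theta(\log\log n)$ onwards. Where does the transition take place? The doubly logarithmic term in our analysis comes from using an independent comparison market for every buyer. It is conceivable that comparison markets sharing some of their requests get by with fewer copies.

A second question concerns incentives. Our efficient algorithm is not truthful, and the truthful prices described in Section~\ref{sec:ratios} are dynamic, personalized and not known to be efficiently computable. It would be valuable to know whether the ratio $2$ can be reached by an efficient truthful mechanism, or by anonymous prices that depend only on the remaining supply.

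\appendix
\section{Proof of Lemma~\ref{lem:cover}}
\label{app:cover}

\begin{proof}
Fix a buyer $i$. By (ii) and monotonicity, $v_i(X_i)\ge v_i(U_i\cap A_i)$ holds in every outcome and for every order. By (i), the random variables $v_i(U_i\cap A_i)$ and $v_i(U_i\cap A_i')$ have the same distribution. If $A_i\cup A_i'=M$, then their sum is at least $v_i(U_i)$ by subadditivity. This event is independent of $(v_i,U_i)$ by (i) and has probability at least $1-\varepsilon$ by (iii). Therefore
\[
2\,\Ex{v_i(X_i)}\;\ge\;\Ex{v_i(U_i\cap A_i)+v_i(U_i\cap A_i')}\;\ge\;(1-\varepsilon)\,\Ex{v_i(U_i)}\enspace.
\]
Summing over all buyers and using \eqref{eq:load} proves the lemma.
\end{proof}

\end{document}
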